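\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{PAC invariants and undecidability of a single Galois automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\theo}{Th}
\DeclareMathOperator{\almost}{Almost}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ls}{L_{\sigma}}
\newcommand{\Ka}{K_{\mathrm{abs}}}
\newcommand{\Fa}{F_{\mathrm{abs}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
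\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}

\begin{abstract}
We study fields with an automorphism whose orbits are all finite. If the automorphism has infinite order and the field is not algebraic over a finite field, then this structure interprets arithmetic. If moreover the characteristic is $0$ and the field of invariants is PAC, then the integers are existentially definable. It follows that the theory of the algebraic closure of an infinite finitely generated field with one random Galois automorphism is undecidable, which is the case left open by the work of Cherlin and Jarden. In every characteristic, already Hilbert's tenth problem for difference equations has a negative answer in almost all of these structures.
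\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite finitely generated field, $\tilde k$ its algebraic closure, and $G_k=\aut(\tilde k/k)$ its absolute Galois group with the Haar probability measure. Jarden showed (\cite{Ja72}) that for almost all $\bar\sigma\in G_k^e$ the field of invariants of $\bar\sigma$ is \emph{pseudo algebraically closed (PAC)}: every absolutely irreducible variety over it has a rational point. These fields of invariants are tame. The sentences true in almost all of them form a decidable set, and the probability of each sentence is rational (\cite{JK}, \cite[Chapter 20]{FJ}).

Cherlin and Jarden (\cite{CJ}, see also \cite[Chapter 29]{FJ}) put the automorphisms themselves into the language. Let $\theo(\tilde k,e)$, respectively $\almost(\tilde k,e)$, be the set of sentences true in $(\tilde k,\sigma_1,\ldots,\sigma_e)$ for all, respectively almost all, $\bar\sigma\in G_k^e$. For $e\geqslant 2$, they obtained undecidability and sentences of transcendental probability. Their method starts from the finiteness of torsion over the field of invariants. For $e=1$ this field almost surely contains infinitely many roots of unity (\cite{Ja75}), and as far as we know the case of one automorphism has remained open since then.

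The model theory of one automorphism does not suggest an obvious answer. Difference fields have a decidable model companion ACFA (\cite{Mac}, \cite{CH99}), and Hrushovski proved that a Baire generic automorphism of $\tilde\Ff_p$ gives a model of it. This is not so for $\tilde\Qq$, by an example of Cherlin and Jarden (see the introduction of \cite{Hr} for both facts). Undecidability is known for certain ultraproducts of finite difference fields (Zou, \cite{Zou}) and for several problems about difference equations in rings of sequences (Pogudin, Scanlon and Wibmer, \cite{PSW}).

We settle the case $e=1$ in all characteristics, and we show that the undecidability occurs already for systems of equations. The second item below seems to be new for $e\geqslant 2$ as well.

\begin{customthm}{\ref{thm:main}}
Let $k$ be an infinite finitely generated field and $e\geqslant 1$.
\begin{enumerate}
\item True arithmetic is many-one reducible to $\theo(\tilde k,e)$ and to $\almost(\tilde k,e)$. In particular, both theories are undecidable.
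\item From a polynomial $D$ over $\Zz$ one can compute a finite system of polynomial difference equations over $k$, involving only $\sigma_1$, with the following property. If $D$ has a zero in natural numbers, then the system is solvable in $(\tilde k,\bar\sigma)$ for almost all $\bar\sigma$. Otherwise, it is solvable for no $\bar\sigma$.
\end{enumerate}
\end{customthm}

We work with \emph{periodic} automorphisms, meaning those with finite orbits. Item (1) comes from a general result, in which no randomness is involved.

\begin{customthm}{\ref{thm:interpret}}
The structure $(\Nn,+,\cdot)$ is interpretable, uniformly and without parameters, in all difference fields $(K,\sigma)$ such that $\sigma$ is periodic of infinite order and $K$ is not algebraic over a finite field.
\end{customthm}

To pass from arbitrary formulas to equations, we use the main idea of the paper \cite{HK} by Hoffmann and Kowalski. An existential statement about an action of a finite group can be rewritten as a statement about the invariants. Hence, if the invariants are PAC, then the action solves every system which is solvable in a regular extension. In \cite{HK} the group is fixed, and this leads to model companions. A periodic automorphism of infinite order, however, consists of actions of arbitrarily large cyclic groups, and one formula can speak about all of them. We use the principle above to make $\sigma$ act on points of an elliptic curve as the translation by a torsion point $Q$, and then we recover an integer $m$ from the point $mQ$ by averaging along orbits.

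\begin{customthm}{\ref{thm:diophantine}}
There is an existential formula without parameters which defines the set of positive integers in each difference field $(K,\sigma)$ of characteristic $0$ such that $\sigma$ is periodic of infinite order and the field of invariants is PAC.
\end{customthm}

In positive characteristic we need a separate argument, which takes place over the pseudofinite field of absolute invariants (Theorem \ref{thm:charp}). We also determine all the probabilities of sentences, and of existential sentences, in $(\tilde\Qq,\sigma)$ (Theorem \ref{thm:prob}).

Some other ingredients are borrowed. Detecting torsion by equations such as $\sigma(y)=uy$ is the idea of \cite{CJ}. Sums over a finite subgroup of an elliptic curve come from V\'elu's formulas (\cite{Ve}), and Couveignes and Lercier used Galois actions by translations to construct normal bases of finite fields (\cite{CL}).

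Section 2 fixes the notation and collects the algebraic tools. Section 3 contains the general theorems on periodic automorphisms. In Section 4, we apply them to random automorphisms and to a few other situations, and we list what remains open.

\section{Preliminaries}

\subsection{Set-up}
By a \emph{difference field} $(K,\sigma)$ we mean a field with an automorphism, considered in the language $\Ls$ of rings with a symbol for $\sigma$. Its field of invariants is always denoted by $F$. We write $\Ka$ and $\Fa$ for the subfields of elements of $K$ and $F$ which are algebraic over the prime field, and $\Nn=\{0,1,2,\ldots\}$. The hypotheses which we need are the following.
\begin{enumerate}
\item[(PER)] Each orbit of $\sigma$ is finite.
\item[(INF)] The order of $\sigma$ is infinite.
\item[(NA)] The field $K$ is not algebraic over a finite field.
\item[(CH$_0$)] The characteristic is $0$.
\item[(PAC)] The field $F$ is PAC.
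\item[(CH$_p$)] The characteristic is $p>0$, and the language has a constant for a fixed $t\in F$ which is transcendental over $\Ff_p$.
\item[(PF)] The field $\Fa$ is infinite and has an extension of each finite degree inside $\Ka$.
\end{enumerate}
The labels placed in front of a statement are its hypotheses. In characteristic $p$, the condition (PF) says that $\Fa$ is pseudofinite and $\Ka$ is its algebraic closure.

Suppose that (PER) holds. We write $\per(a)$ for the size of the orbit of $a$, and $a\sim b$ if $a$ and $b$ are in the same orbit. The minimal polynomial of $a$ over $F$ is
$$f_a:=\prod_{i<\per(a)}\left(X-\sigma^i(a)\right).$$
The extension $F\subseteq K$ is Galois and $\sigma$ topologically generates its Galois group. Thus each finite subextension is cyclic, with the Galois group generated by $\sigma$. The condition (INF) says that the degrees of these subextensions are unbounded.

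We allow quotients in existential formulas, with the understanding that the denominators are non-zero. Each existential formula can be effectively turned into the assertion that a finite system of polynomial difference equations is solvable: one removes inequations by introducing inverses, and disjunctions by taking products. We will use the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{Mat}) that each computably enumerable subset of $\Nn$ is Diophantine. In particular, no algorithm decides whether a polynomial over $\Zz$ has a zero in natural numbers.

\subsection{PAC invariants and auxiliary facts}
The first lemma is the descent argument from \cite[Theorem 3.13]{HK}, in the form which we need. For fields it goes back to \cite{Sj} and \cite{HK18}. Its conclusion is Hrushovski's notion of a pseudo-existentially closed action (see \cite[Section 2.1]{BK}).

\begin{lemma}\label{lem:descent}
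\textup{(PER, PAC)} Let $F\subseteq K'\subseteq K$ and $[K':F]=n$. Suppose that $(M,\sigma)$ extends $(K',\sigma)$, the field extension $K'\subseteq M$ is regular, and $\sigma^n=\id$ on $M$. Then $(K',\sigma)$ is existentially closed in $(M,\sigma)$.
\end{lemma}

\begin{proof}
Let $F'$ be the field of invariants of $M$. The order of $\sigma$ is $n$ both on $K'$ and on $M$. By Galois theory, $[M:F']=n$ and $M=F'K'$. Hence an $F$-basis $\bar b$ of $K'$ is an $F'$-basis of $M$, and $M=F'\otimes_FK'$. It follows that $F'\otimes_F\tilde F\cong M\otimes_{K'}\tilde F$ is a domain, so the extension $F\subseteq F'$ is regular. A PAC field is existentially closed in its regular extensions (\cite[Proposition 11.3.5]{FJ}), so $F$ is existentially closed in $F'$.

In the coordinates given by $\bar b$, addition, multiplication and $\sigma$ are polynomial maps over $F$, and they are the same for $K'$ and for $M$. Thus a quantifier-free $\Ls(K')$-formula with a solution in $M$ becomes a quantifier-free formula over $F$ with a solution in $F'$. The latter has a solution in $F$, which gives a solution of the former in $K'$.
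\end{proof}

\begin{definition}
(PER) Suppose that $\sigma^n(a)=a$, where $n$ is invertible in $K$. The \emph{average} of $a$ is
$$T(a):=\frac1n\sum_{i<n}\sigma^i(a)\in F.$$
\end{definition}

The average does not depend on the choice of $n$. The elements which have an average form a difference subfield containing $F$, equal to $K$ in characteristic $0$. The map $T$ is $F$-linear, it is the identity on $F$, and $T\circ\sigma=T$. A direct computation shows that
\begin{equation}\label{eq:primitive}
z:=\frac1n\sum_{i<n}i\,\sigma^i(a)\quad\text{satisfies}\quad \sigma(z)-z=a-T(a),\quad \sigma^n(z)=z.
\end{equation}

\begin{lemma}\label{lem:average}
\textup{(PER, CH$_0$)} We have $T(a)=u$ if and only if
$$\sigma(u)=u\ \wedge\ (\exists z)\,\big(\sigma(z)-z=a-u\big).$$
\end{lemma}

\begin{proof}
One implication is \eqref{eq:primitive}. For the other one, apply $T$ to the second equation.
\end{proof}

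\begin{lemma}\label{lem:kummer}
\textup{(PER)} Let $a\in K^\times$ be such that $\zeta:=\sigma(a)/a\in F\setminus\{1\}$. Let $n=\per(a)$ and $u\in F^\times$. Then $\zeta$ has order $n$, so $n$ is invertible in $K$, and $u^na^n\in F\setminus\{1\}$. Moreover, the following hold.
\begin{enumerate}
\item If $b\in K^\times$ and $\eta:=\sigma(b)/b\in F$, then
$$T\left(\frac{b^{-1}}{1-ua}\right)=
\begin{cases}
\dfrac{u^ma^mb^{-1}}{1-u^na^n} & \text{if $\eta=\zeta^m$ with $0\leqslant m<n$,}\\[2mm]
0 & \text{if $\eta\notin\langle\zeta\rangle$.}
\end{cases}$$
\item We have $T\big(1/(1-a)\big)=1/(1-a^n)$ and $T\big(a/(1-a)^2\big)=na^n/(1-a^n)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma^j(a)=\zeta^ja$, the order of $\zeta$ is $n$ and $a^n\in F$. For the same reason $\per(b)$ is the order of $\eta$, so all the averages above are defined. If $(ua)^n=1$, then $ua\in\langle\zeta\rangle\subseteq F$, which contradicts $\zeta\neq1$. We can therefore write
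$$\frac1{1-ua}=\frac1{1-u^na^n}\sum_{i<n}u^ia^i.$$
If $\sigma(c)=\lambda c$ with $\lambda\in F$, then $T(c)=\lambda T(c)$. Hence $T(c)=0$ if $\lambda\neq1$, and $T(c)=c$ if $\lambda=1$. Taking $c=a^ib^{-1}$, we get (1), and $b=u=1$ gives the first formula in (2). Finally,
$$\frac a{(1-a)^2}=\frac1{(1-a^n)^2}\sum_{i,j<n}a^{i+j+1},$$
and only the $n$ terms with $i+j+1=n$ contribute to the average.
\end{proof}

The multiplicative counterpart of Lemma \ref{lem:average} involves the existentially definable group
$$\Bb:=\{\sigma(y)/y\ |\ y\in K^\times\}.$$
We put $N_n(c):=\prod_{i<n}\sigma^i(c)$. If $c=\sigma(y)/y$ and $\sigma^n(y)=y$, then $N_n(c)=1$.

\begin{lemma}\label{lem:norm}
\textup{(PER)} For $a,b\in K$, let $g_{a,b}:=f_b^{\per(a)}/f_a^{\per(b)}\in F(X)$. Let $u\in F\setminus\{a,b\}$.
\begin{enumerate}
\item If $a\sim b$, then $(u-b)/(u-a)\in\Bb$.
\item If $(u-b)/(u-a)\in\Bb$, then $g_{a,b}(u)$ is a root of unity.
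\item If $g_{a,b}$ is constant, then $a\sim b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Bb$ contains $\sigma^j(y)/y=\prod_{i<j}\sigma^{i+1}(y)/\sigma^i(y)$ for each $y\neq0$, and $y=u-a$ gives (1). For (2), take a multiple $n$ of $\per(a)\per(b)$ such that $N_n(u-b)=N_n(u-a)$. This equality reads
$$f_b(u)^{n/\per(b)}=f_a(u)^{n/\per(a)},$$
so a positive power of $g_{a,b}(u)$ equals $1$. Item (3) holds since $f_a$ and $f_b$ are monic and irreducible.
\end{proof}

\section{Periodic automorphisms}
We first interpret arithmetic with no restriction on quantifiers. Then we look for existential formulas, separately in characteristic $0$ and in characteristic $p$.

\subsection{Orbits and finite sets}
In this subsection, ``definable'' means definable by an $\Ls$-formula which has no parameters and does not depend on $(K,\sigma)$.

\begin{lemma}\label{lem:orbits}
\textup{(PER, NA)} The relations $a\sim b$ and $b\in F(a)$ are definable.
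\end{lemma}

\begin{proof}
We claim that $a\sim b$ if and only if $(u-b)/(u-a)\in\Bb$ for all $u\in F\setminus\{a,b\}$. One implication is Lemma \ref{lem:norm}(1). For the other one, note that $F$ is not algebraic over a finite field. Hence the coefficients of $f_a$ and $f_b$ lie in an infinite finitely generated subfield $F_1\subseteq F$. Such a field has finitely many roots of unity. By Lemma \ref{lem:norm}(2), the rational function $g_{a,b}$ takes finitely many values on the infinite set $F_1\setminus\{a,b\}$. So it is constant, and $a\sim b$.

Next, pairs $(a,b)$ and $(a',b')$ are in the same orbit if and only if $a+ub\sim a'+ub'$ for all $u\in F$. Indeed, assume the latter condition. Since $F$ is infinite and the orbit of $(a,b)$ is finite, there is $j$ such that $\sigma^j(a)+u\sigma^j(b)=a'+ub'$ for two different values of $u$. Then $\sigma^j(a,b)=(a',b')$. The converse is clear.

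Finally, by Galois theory, $b\in F(a)$ if and only if $b'=b$ whenever $(a,b')$ is in the orbit of $(a,b)$.
\end{proof}

For $a\in K\setminus F$ and $b\in F(a)^\times$, we set
$$S(a,b):=\left\{u\in F\ \Big|\ (\exists z\in F(a))\ \ \sigma(z)-z=\frac b{u-a}\right\}.$$
By Lemma \ref{lem:orbits}, this is a definable family of sets.

\begin{prop}\label{prop:finite}
\textup{(PER, INF)} The sets $S(a,b)$ are exactly the finite subsets of $F$.
\end{prop}

\begin{proof}
Let $n=\per(a)>1$. The elements of $F(a)^\times$ are exactly the quotients $b=h(a)/f_a'(a)$, where $h\in F[X]$ is non-zero of degree smaller than $n$. For $u\in F$, the partial fraction expansion of $h/f_a$ gives
$$\tr_{F(a)/F}\left(\frac b{u-a}\right)=\sum_{i<n}\frac{h(\sigma^i(a))}{f_a'(\sigma^i(a))\,(u-\sigma^i(a))}=\frac{h(u)}{f_a(u)}.$$
By the additive form of Hilbert's Theorem 90, $S(a,b)$ is the set of zeros of $h$ in $F$. Hence it is finite. Each finite subset of $F$ is obtained, since $n$ can be arbitrarily large.
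\end{proof}

The passage from finite sets to arithmetic is standard.

\begin{theorem}\label{thm:interpret}
\textup{(PER, INF, NA)} The structure $(\Nn,+,\cdot)$ is interpretable in $(K,\sigma)$ by formulas which have no parameters and do not depend on $(K,\sigma)$. In characteristic $0$, the subset $\Nn\subseteq K$ is definable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:orbits} and Proposition \ref{prop:finite}, we may quantify over finite subsets of $F$. Say that $c\in F$ \emph{separates} finite sets $S,S'$ if the map $(s,s')\mapsto s+cs'$ is injective on $S\times S'$. Such $c$ exists, as $F$ is infinite. We have $|S|=|S'|$ if and only if there are a separating $c$ and a finite $U\subseteq F$ such that
$$\{(s,s')\in S\times S'\ |\ s+cs'\in U\}$$
is the graph of a bijection from $S$ to $S'$. Thus equinumerosity is definable, and its classes form a copy of $\Nn$. We have $|S''|=|S|+|S'|$ if and only if $S''$ is a disjoint union of sets equinumerous with $S$ and $S'$. We have $|S''|=|S|\cdot|S'|$ if and only if $S''$ is equinumerous with $S+cS'$ for a separating $c$.

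In characteristic $0$, an element $m$ belongs to $\Nn$ if and only if there is a finite $S\subseteq F$ such that $0\in S$ and $s+1\in S$ for each $s\in S\setminus\{m\}$.
\end{proof}

\subsection{Diophantine definition of the integers}
We assume (PER, CH$_0$) here. Let $E$ be an elliptic curve over $F$ given by $y^2=x^3+Ax+B$, let $O$ be its point at infinity, and let $Q\in E(F)$. By a \emph{$Q$-point} we mean $P\in E(K)\setminus\{O\}$ such that
$$\sigma(P)=P+Q.$$
For such a point we have $\sigma^j(P)=P+jQ$. Hence $Q$ has finite order, and all the points $P+jQ$ are affine. The next lemma is the observation behind V\'elu's formulas (\cite{Ve}).

\begin{lemma}\label{lem:velu}
\textup{(PER, CH$_0$)} Let $P=(x,y)$ and $P'=(x',y')$ be $Q$-points. If $T(x)=T(x')$ and $T(y)=T(y')$, then $P'-P\in\langle Q\rangle$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $Q$, and let $\mathbf{x},\mathbf{y}$ be the coordinate functions on $E$. Consider the rational functions
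\begin{equation}\label{eq:velu}
\mathbf{X}(Z):=\frac1n\sum_{j<n}\mathbf{x}(Z+jQ),\qquad \mathbf{Y}(Z):=\frac1n\sum_{j<n}\mathbf{y}(Z+jQ).
\end{equation}
They are regular outside $\langle Q\rangle$. At each point of $\langle Q\rangle$ exactly one summand has a pole, so $\mathbf{X}$ and $\mathbf{Y}$ have poles of orders $2$ and $3$ there. Both functions are invariant under the translation by $Q$, so they descend along the unramified isogeny $E\to E':=E/\langle Q\rangle$. On $E'$, the functions $1,\mathbf{X},\mathbf{Y}$ form a basis of the Riemann--Roch space of the very ample divisor $3(O)$. Therefore $(\mathbf{X},\mathbf{Y})$ is injective on $E'\setminus\{O\}$ (see \cite[III.3.1 and III.4.12]{Si}). Its values at $P$ and $P'$ are $(T(x),T(y))$ and $(T(x'),T(y'))$, so $P$ and $P'$ have the same image in $E'$.
\end{proof}

The following identity is the place where an integer turns into an element of the field.

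\begin{lemma}\label{lem:slope}
\textup{(PER, CH$_0$)} Let $P=(x,y)$ be a $Q$-point, let $n$ be the order of $Q$, and let $1\leqslant m<n$. Write $(x',y')=P+mQ$, write $(r_j,s_j)=jQ$ for $1\leqslant j\leqslant m$, and put $c_m:=r_1+\ldots+r_m$. If $z,w\in K$ satisfy
$$\sigma(z)-z=x-T(x),\qquad \sigma(w)-w=y-T(y),$$
then
$$T\big(z(y'-y)+w(x'-x)\big)=2\,T(y)\,\big(m\,T(x)-c_m\big).$$
\end{lemma}

\begin{proof}
Let $(x_j,y_j):=\sigma^j(P)=P+jQ$, and fix $1\leqslant j\leqslant m$. The affine points $P+jQ$, $-P$, $-jQ$ have sum $O$, so they lie on a line:
$$\det\begin{pmatrix}1&x_j&y_j\\1&x&-y\\1&r_j&-s_j\end{pmatrix}=0,\quad\text{that is}\quad x_jy+xy_j=r_j(y+y_j)+s_j(x_j-x).$$
Since $r_j,s_j\in F$, $T(x_j)=T(x)$ and $T(y_j)=T(y)$, we obtain
\begin{equation}\label{eq:line}
T(x_jy+xy_j)=2r_jT(y).
\end{equation}
From $T\circ\sigma=T$ we get $T(zy_{j-1})=T(\sigma(z)y_j)$. Hence
$$T\big(z(y_j-y_{j-1})\big)=-T\big((\sigma(z)-z)y_j\big)=T(x)T(y)-T(xy_j).$$
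In the same way,
$$T\big(w(x_j-x_{j-1})\big)=T(x)T(y)-T(x_jy).$$
Adding these two equalities and using \eqref{eq:line}, we get
$$T\big(z(y_j-y_{j-1})+w(x_j-x_{j-1})\big)=2\,T(y)\,\big(T(x)-r_j\big).$$
It remains to sum over $j=1,\ldots,m$.
\end{proof}

We have no formula for $c_m$, but it does not depend on $P$. So we can eliminate it by using two $Q$-points.

\begin{definition}\label{def:nu}
The formula $\nu(m)$ says that there are $A,B,c,u_1,u_2,v_1,v_2\in F$ with $4A^3+27B^2\neq0$, affine points $Q,R\in E(F)$ and affine points $P_i=(x_i,y_i)$, $P_i'=(x_i',y_i')$ in $E(K)$ on the curve $E\colon y^2=x^3+Ax+B$, and $z_i,w_i\in K$, such that for $i=1,2$:
\begin{enumerate}
\item[(a)] $\sigma(P_i)=P_i+Q$ and $P_i'=P_i+R$;
\item[(b)] $\sigma(z_i)-z_i=x_i-u_i$ and $\sigma(w_i)-w_i=y_i-v_i$;
\item[(c)] $T(x_1')=u_1$ and $T(y_1')=v_1$;
\item[(d)] $T\big(z_i(y_i'-y_i)+w_i(x_i'-x_i)\big)=2v_i(mu_i-c)$;
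\item[(e)] $v_1v_2(u_1-u_2)\neq0$.
\end{enumerate}
\end{definition}

The graph of the addition of affine points is quantifier-free definable, uniformly in $A,B$. We write (c) and (d) using Lemma \ref{lem:average}. Then $\nu$ is an existential $\Ls$-formula without parameters.

\begin{theorem}\label{thm:diophantine}
The formula $\nu$ has the following properties.
\begin{enumerate}
\item \textup{(PER, CH$_0$)} Each element satisfying $\nu$ is a positive integer.
\item \textup{(PER, INF, CH$_0$, PAC)} Each positive integer satisfies $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take witnesses for $\nu(m)$, and let $n$ be the order of $Q$. By (b), we have $u_i=T(x_i)$ and $v_i=T(y_i)$. Since $R\in E(F)$, the point $P_1'$ is a $Q$-point. By (c) and Lemma \ref{lem:velu}, $R\in\langle Q\rangle$. As $R$ is affine, $R=m_0Q$ for an integer $1\leqslant m_0<n$. Comparing (d) with Lemma \ref{lem:slope} and cancelling $2v_i$, we get
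$$mu_i-c=m_0u_i-c_{m_0}\qquad(i=1,2).$$
Since $u_1\neq u_2$, it follows that $m=m_0$.

For (2), let $m$ be a positive integer. By (INF), there is a subextension $F\subseteq K'\subseteq K$ of a finite degree $n>\max(m,4)$. Elliptic curves with a point of exact order $n$ have a fine moduli space $Y_1(n)$, which is an absolutely irreducible curve over $\Qq$ (\cite{KM}). Since $F$ is PAC, there is an elliptic curve $E$ over $F$ with a point $Q\in E(F)$ of order $n$. We fix an equation $y^2=x^3+Ax+B$ of $E$ over $F$.

Let $(P_1,P_2)$ be a generic point of $E\times E$ over $K'$, where $P_i=(x_i,y_i)$, and let $M:=K'(P_1,P_2)$. The extension $K'\subseteq M$ is regular. The curve $E$ is defined over $F$, and $(P_1+Q,P_2+Q)$ is again a generic point which generates $M$ over $K'$. Therefore $\sigma|_{K'}$ extends to an automorphism $\sigma$ of $M$ such that $\sigma(P_i)=P_i+Q$. We have $\sigma^n=\id$ on $M$, so $(M,\sigma)$ satisfies (PER, CH$_0$).

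We check that $(M,\sigma)\models\nu(m)$. Put
$$R:=mQ,\quad P_i':=\sigma^m(P_i),\quad c:=c_m,\quad u_i:=T(x_i),\quad v_i:=T(y_i),$$
and choose $z_i,w_i$ by \eqref{eq:primitive}. The conditions (a), (b) and (c) are clear, and (d) is Lemma \ref{lem:slope}. In the notation of \eqref{eq:velu}, we have $u_i=\mathbf{X}(P_i)$ and $v_i=\mathbf{Y}(P_i)$. The functions $\mathbf{X},\mathbf{Y}$ are not constant and $(P_1,P_2)$ is generic, so (e) holds as well.

By Lemma \ref{lem:descent}, $(K',\sigma)\models\nu(m)$. Since $\nu$ is existential, $(K,\sigma)\models\nu(m)$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
\textup{(PER, CH$_0$, PAC)} The following are equivalent.
\begin{enumerate}
\item The order of $\sigma$ is infinite.
\item The set $\Zz$ is existentially definable in $(K,\sigma)$ without parameters.
\item The set $\Zz$ is definable in $(K,\sigma)$ with parameters.
\end{enumerate}
\end{cor}

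\begin{proof}
Theorem \ref{thm:diophantine} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that the order of $\sigma$ is finite. Using a basis of $K$ over $F$, we see that each subset of $F^r$ definable in $(K,\sigma)$ is definable in the pure field $F$. Perfect PAC fields are algebraically bounded (\cite{CH04}), so the finite members of a definable family in $F$ have bounded size. If $\Zz$ were definable, then by the four square theorem the sets $\{0,\ldots,n\}$ would form a definable family, a contradiction.
\end{proof}

\subsection{Positive characteristic}
Lemma \ref{lem:average} fails in characteristic $p$, since the equation $\sigma(w)=w+1$ may have a solution. We repair it for elements of $\Ka$, using $t$ to test whether two elements are in the same orbit. Natural numbers will then appear as exponents.

\begin{lemma}\label{lem:abs}
\textup{(PER, CH$_p$)} The following hold.
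\begin{enumerate}
\item If $a\in\Bb$ and $\sigma(a)=\alpha a+\beta$, where $\alpha\in\Ka^\times$ and $\beta\in\Ka$, then $a\in\Ka$. In particular, if $a\in\Bb$ and $\sigma(a)/a\in F$, then $a\in\Ka$ and $p\nmid\per(a)$.
\item For $a,b\in\Ka$, we have $a\sim b$ if and only if $(t-b)/(t-a)\in\Bb$.
\item If \textup{(PF)} holds, then each element of $\Ka^\times$ has the form $\sigma(y)/y$ with $y\in\Ka^\times$, and there is $w\in\Ka$ such that $\sigma(w)=w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $\sigma^i(a)$ is the value at $a$ of a polynomial of degree one over $\Ka$. So an equality $N_n(a)=1$ is a non-trivial algebraic equation for $a$ over $\Ka$. If $\sigma(a)/a\in F$, then this quotient is a root of unity of order $\per(a)$, which gives the second claim.

In (2), we have $g_{a,b}\in\Fa(X)$. Since $t$ is transcendental, $g_{a,b}(t)$ can be a root of unity only if $g_{a,b}$ is constant. So Lemma \ref{lem:norm} applies.

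For (3), let $a\in\Ka^\times$, and let $n$ be the product of $\per(a)$ and the multiplicative order of $a$. Then $a$ lies in the extension of $\Fa$ of degree $n$, and its norm $N_n(a)$ equals $1$. Hilbert's Theorem 90 gives $y$. Its additive form gives $w$, since $1$ has trace $0$ in the extension of degree $p$.
\end{proof}

\begin{definition}
The existential formula $\tau(d)$ says that there are $\omega\in F\cap\Bb$ with $\omega^p\neq\omega$ and $y_1,y_2\in\Bb$ such that
$$\sigma(y_1)-y_1=1+d,\qquad\sigma(y_2)-y_2=1+\omega d,\qquad\frac{t-y_i-1}{t-y_i}\in\Bb\quad(i=1,2).$$
\end{definition}

\begin{lemma}\label{lem:tau}
\textup{(PER, CH$_p$)} Let $d\in\Ka$ and $p\nmid\per(d)$. If $\tau(d)$ holds, then $T(d)=0$. The converse is true under \textup{(PF)}.
\end{lemma}

\begin{proof}
Take witnesses for $\tau(d)$. By Lemma \ref{lem:abs}(1), first $\omega$ and then $y_1,y_2$ belong to $\Ka$. By Lemma \ref{lem:abs}(2), we have $\sigma^j(y_1)=y_1+1$ for some $j>0$. Then $\sigma^j$ fixes $d=\sigma(y_1)-y_1-1$, so $\per(d)$ divides $j$ and
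$$1=\sigma^j(y_1)-y_1=\sum_{i<j}\sigma^i(1+d)=j\,\big(1+T(d)\big).$$
Hence $T(d)\in\Ff_p$. The same argument for $y_2$ gives $\omega T(d)\in\Ff_p$. Since $\omega\notin\Ff_p$, we get $T(d)=0$.

Assume now (PF) and $T(d)=0$, and let $n=\per(d)$. By \eqref{eq:primitive}, there is $z\in\Ka$ such that $\sigma(z)-z=d$ and $\sigma^n(z)=z$. Take $w$ from Lemma \ref{lem:abs}(3) and any $\omega\in\Fa\setminus\Ff_p$, and put
$$y_1:=w+z,\qquad y_2:=w+\omega z.$$
If $j\equiv0\pmod n$ and $j\equiv1\pmod p$, then $\sigma^j(y_i)=y_i+1$. In particular, $y_i\neq0$. By Lemma \ref{lem:abs}(2),(3), the elements $\omega,y_1,y_2$ witness $\tau(d)$.
\end{proof}

\begin{definition}
A pair $(a,b)$ is a \emph{code} if
$$a,b\in\Bb,\qquad\frac{\sigma(a)}a\in F\setminus\{1\},\qquad\frac{\sigma(b)}b\in F,\qquad\tau\left(\frac{b^{-1}-1}{1-a}\right).$$
The formula $\mathrm{Pow}(a,b;u,v)$ says that
$$u,v\in F\cap\Bb\quad\text{and}\quad\tau\left(\frac{b^{-1}-v}{1-ua}\right).$$
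Both conditions are existential.
\end{definition}

\begin{lemma}\label{lem:codes}
\textup{(PER, CH$_p$)} The following hold.
\begin{enumerate}
\item If $(a,b)$ is a code, then $b=a^m$ for a unique $m$ with $0\leqslant m<\per(a)$. For this $m$, $\mathrm{Pow}(a,b;u,v)$ implies $v=u^m$.
\item Assume \textup{(PF)}. Let $a\in\Ka^\times$, $\sigma(a)/a\in F\setminus\{1\}$ and $0\leqslant m<\per(a)$. Then $(a,a^m)$ is a code, and $\mathrm{Pow}(a,a^m;u,u^m)$ holds for all $u\in\Fa^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both items, $\tau$ is applied only to elements of $\Ka$ whose periods are prime to $p$ (see Lemma \ref{lem:abs}(1)), so we can use Lemma \ref{lem:tau}. Let $n=\per(a)$.

If $(a,b)$ is a code, then $T(b^{-1}/(1-a))=1/(1-a^n)\neq0$. By Lemma \ref{lem:kummer}(1), there is $0\leqslant m<n$ such that $a^mb^{-1}=1$. It is unique, since it is determined by $\sigma(b)/b$. The same lemma shows that for all $0\leqslant m<n$ and $u,v\in F^\times$,
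$$T\left(\frac{a^{-m}-v}{1-ua}\right)=\frac{u^m-v}{1-u^na^n}.$$
This gives the rest of (1). It also gives (2), since $\Ka^\times\subseteq\Bb$ under (PF).
\end{proof}

\begin{theorem}\label{thm:charp}
From a prime $p$ and a polynomial $D$ over $\Zz$, one can compute an existential sentence $\theta_D$ of the language $\Ls\cup\{t\}$ with the following properties.
\begin{enumerate}
\item \textup{(PER, CH$_p$)} If $\theta_D$ holds, then $D$ has a zero in natural numbers.
\item \textup{(PER, CH$_p$, PF)} If $D$ has a zero in natural numbers, then $\theta_D$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
After adding variables, the solvability of $D=0$ in natural numbers becomes the solvability in natural numbers of a system in $X_1,\ldots,X_r$ ($r\geqslant1$) whose equations have the forms
$$X_i=1,\qquad X_i+X_j=X_l,\qquad X_iX_j=X_l.$$
The sentence $\theta_D$ says that there are $a,a',a'',b''$ and $b_i,b_i',v_i$ ($1\leqslant i\leqslant r$) such that, for $\zeta:=\sigma(a)/a$, $\zeta':=\sigma(a')/a'$ and $\xi:=\zeta\zeta'$, we have:
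\begin{enumerate}
\item[(a)] all the pairs $(a,b_i)$, $(a',b_i')$ and $(a'',b'')$ are codes;
\item[(b)] $\mathrm{Pow}(a'',b'';\zeta,1)$ and $\mathrm{Pow}(a'',b'';\zeta',\zeta')$;
\item[(c)] $\mathrm{Pow}(a,b_i;\xi,v_i)$ and $\mathrm{Pow}(a',b_i';\xi,v_i)$ for each $i$;
\item[(d)] for each equation of the system, according to its form,
$$v_i=\xi,\qquad v_iv_j=v_l,\qquad\mathrm{Pow}(a,b_j;v_i,v_l).$$
\end{enumerate}

Suppose that $\theta_D$ holds. Let $n,n'\geqslant2$ be the orders of $\zeta,\zeta'$. Let $m_i<n$, $m_i'<n'$ and $h$ be the exponents which Lemma \ref{lem:codes}(1) attaches to the codes in (a). By (b), $n$ divides $h$ and $n'$ divides $h-1$. So $n$ and $n'$ are coprime, and $\xi$ has order $nn'$. By (c), we have $\xi^{m_i}=v_i=\xi^{m_i'}$, hence
$$m_i=m_i'<\min(n,n').$$
By (d), the tuple $(m_1,\ldots,m_r)$ satisfies the system modulo $nn'$. The numbers $1$, $m_i$, $m_i+m_j$ and $m_im_j$ are all smaller than $nn'$, so it satisfies the system in $\Nn$.

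Conversely, assume (PF) and let $(m_1,\ldots,m_r)$ be a solution. The field $\Fa$ contains $\Ff_{p^d}$ for arbitrarily large $d$. By Zsigmondy's theorem (\cite{Zs}), for $d>6$ there is a prime modulo which $p$ has order $d$. Such a prime divides $p^d-1$ and is larger than $d$. Hence $\Fa^\times$ has elements of arbitrarily large prime order. Choose $\zeta,\zeta'\in\Fa^\times$ of distinct prime orders $n,n'$ larger than all $m_i$. Choose $h\in\Nn$ such that $h\equiv0\pmod n$ and $h\equiv1\pmod{n'}$, and $\zeta''\in\Fa^\times$ of prime order larger than $h$. By Lemma \ref{lem:abs}(3), there are $a,a',a''\in\Ka^\times$ which $\sigma$ multiplies by $\zeta,\zeta',\zeta''$ respectively. By Lemma \ref{lem:codes}(2), the elements
$$b_i:=a^{m_i},\qquad b_i':=(a')^{m_i},\qquad b'':=(a'')^h,\qquad v_i:=\xi^{m_i}$$
satisfy (a)--(d).
\end{proof}

\section{Undecidability in particular difference fields}

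\subsection{Random automorphisms}
Let $k$ be an infinite finitely generated field. In positive characteristic, we fix a transcendental $t\in k$. For each $\sigma\in G_k$, the difference field $(\tilde k,\sigma)$ satisfies (PER, NA). Since $k$ is countable and Hilbertian, the following results of Jarden apply.

\begin{fact}[Theorems 18.5.6 and 18.6.1 in \cite{FJ}]\label{fact:jarden}
For almost all $\sigma\in G_k$, the closed subgroup generated by $\sigma$ is isomorphic to $\hat\Zz$ and the field of invariants of $\sigma$ is PAC.
\end{fact}

\begin{lemma}\label{lem:pf}
If $k$ has characteristic $p>0$, then $(\tilde k,\sigma)$ satisfies \textup{(PF)} for almost all $\sigma\in G_k$.
\end{lemma}

\begin{proof}
Let $\Ff_q=k\cap\tilde\Ff_p$. The restriction $G_k\to G_{\Ff_q}=\prod_\ell\Zz_\ell$ is onto, so it preserves the Haar measure. Let $(s_\ell)_\ell$ be the image of $\sigma$. Almost surely all $s_\ell$ are non-zero, and then $\Fa$ has the absolute Galois group $\hat\Zz$. The events $s_\ell\in\ell\Zz_\ell$ are independent and have probabilities $1/\ell$. By the Borel--Cantelli lemma, almost surely infinitely many of them occur. Each of them gives $\Ff_{q^\ell}\subseteq\Fa$, so $\Fa$ is infinite.
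\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be an infinite finitely generated field and $e\geqslant1$.
\begin{enumerate}
\item True arithmetic is many-one reducible to $\theo(\tilde k,e)$ and to $\almost(\tilde k,e)$. In particular, both theories are undecidable.
\item From a polynomial $D$ over $\Zz$ one can compute a finite system of polynomial difference equations, involving only $\sigma_1$, with the following property. If $D$ has a zero in natural numbers, then the system is solvable in $(\tilde k,\bar\sigma)$ for almost all $\bar\sigma\in G_k^e$. Otherwise, it is solvable for no $\bar\sigma$. Its coefficients lie in $\Zz$ in characteristic $0$, and in $\Ff_p[t]$ in characteristic $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use only $\sigma=\sigma_1$. For an arithmetical sentence $\varphi$, let $\varphi^*$ be its translation under the interpretation from Theorem \ref{thm:interpret}. Consider the sentence
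$$(\exists x)\,\big(\sigma^2(x)\neq x\big)\ \longrightarrow\ \varphi^*.$$
By the Artin--Schreier theorem, its premise holds in $(\tilde k,\sigma)$ if and only if $\sigma$ has infinite order. This is the case for almost all $\sigma$. So the displayed sentence holds for all $\sigma$ if $\varphi$ is true, and it fails for almost all $\sigma$ if $\varphi$ is false. This proves (1).

For (2) in characteristic $0$, we take the system corresponding to the sentence
$$(\exists m_1,\ldots,m_r)\,\Big(\bigwedge_{i}\nu(m_i+1)\ \wedge\ D(m_1,\ldots,m_r)=0\Big),$$
and we apply Theorem \ref{thm:diophantine} and Fact \ref{fact:jarden}. In characteristic $p$, we take the system corresponding to $\theta_D$, and we apply Theorem \ref{thm:charp} and Lemma \ref{lem:pf}.
\end{proof}

There are countably many polynomials $D$. Hence for almost every individual $\sigma\in G_k$, the halting problem is reducible to the solvability of systems of difference equations in $(\tilde k,\sigma)$.

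\begin{remark}
The constant $t$ cannot be removed from Item (2). Let $k=\Ff_p(t)$. By \cite{Hr}, an existential $\Ls$-sentence which holds in some difference field of characteristic $p$ holds in $\tilde\Ff_p$ with some power of the Frobenius map. So it holds in some $(\tilde k,\sigma)$ if and only if it is consistent with ACFA in characteristic $p$, and this is decidable.
\end{remark}

\subsection{Probabilities of sentences}
For an $\Ls$-sentence $\theta$, let $\prob(\theta)$ be the measure of the set of $\sigma\in G_\Qq$ such that $(\tilde\Qq,\sigma)\models\theta$. A real number is \emph{left computably enumerable} if it is the limit of a computable non-decreasing sequence of rationals. It is \emph{arithmetical} if the set of smaller rationals is arithmetical. Probabilities in the case of at least two automorphisms were studied in \cite{CJ}, also by means of roots of unity.

\begin{theorem}\label{thm:prob}
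Let $\gamma\in[0,1]$.
\begin{enumerate}
\item There is an existential $\Ls$-sentence of probability $\gamma$ if and only if $\gamma$ is left computably enumerable.
\item There is an $\Ls$-sentence of probability $\gamma$ if and only if $\gamma$ is arithmetical.
\end{enumerate}
Moreover, $\almost(\tilde\Qq,1)$ is many-one equivalent to true arithmetic.
\end{theorem}

\begin{proof}
Fix a computable presentation $\tilde\Qq=\{\alpha_1,\alpha_2,\ldots\}$, and let $\theta$ be a prenex sentence with $r$ quantifiers. Restrict its $i$-th quantifier to $\{\alpha_1,\ldots,\alpha_{s_i}\}$. The truth of the restricted sentence depends only on the action of $\sigma$ on a finite Galois extension of $\Qq$, which can be computed. Its probability is therefore a computable rational number $q(s_1,\ldots,s_r)$. By dominated convergence,
$$\prob(\theta)=\lim_{s_1\to\infty}\ldots\lim_{s_r\to\infty}q(s_1,\ldots,s_r).$$
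Hence $\prob(\theta)$ is arithmetical, and ``$\prob(\theta)=1$'' is an arithmetical sentence which can be computed from $\theta$. Together with Theorem \ref{thm:main}(1), this gives the moreover part. If $\theta$ is existential, then $\prob(\theta)$ is the limit of the non-decreasing sequence $q(s,\ldots,s)$.

For the opposite implications, let $\rho(m)$ be the existential formula saying that there are $a\neq0$ and $u$ such that
$$\frac{\sigma(a)}a\in F\setminus\{1\},\qquad T\left(\frac1{1-a}\right)=u,\qquad T\left(\frac a{(1-a)^2}\right)=m\,u(u-1).$$
By Lemma \ref{lem:kummer}(2), the last two conditions express that $m$ is the order of $\sigma(a)/a$. Let $\sigma$ be as in Fact \ref{fact:jarden} and let $\ell$ be an odd prime. By Hilbert's Theorem 90 for the extension of $F$ of degree $\ell$, the formula $\rho(\ell)$ holds if and only if $\sigma$ fixes the $\ell$-th roots of unity. These events are independent and have probabilities $1/(\ell-1)$. So, for a set $W$ of odd primes, the event ``$\rho(\ell)$ for some $\ell\in W$'' has the probability
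$$\pi(W):=1-\prod_{\ell\in W}\left(1-\frac1{\ell-1}\right).$$
If $W$ is arithmetical, then by Theorem \ref{thm:diophantine} this event is, up to a null set, given by a sentence. If $W$ is computably enumerable, then it is Diophantine, so the sentence can be chosen existential.

Let $(\gamma_s)_{s\geqslant1}$ be a non-decreasing sequence of rationals from $[0,1)$ with the limit $\gamma$. We take it computable in Case (1) and arithmetical in Case (2). Put $W_0=\emptyset$. To obtain $W_s$ from $W_{s-1}$, we add the unused primes $\ell>s+1$ in increasing order, and we stop just before $\pi$ would exceed $\gamma_s$. This happens after finitely many steps, since $\gamma_s<1$ and $\sum1/\ell$ diverges. One such prime increases $\pi$ by less than $1/s$, so
$$\gamma_s-1/s<\pi(W_s)\leqslant\gamma_s.$$
The set $W:=\bigcup_sW_s$ satisfies $\pi(W)=\gamma$. It is computably enumerable in Case (1) and arithmetical in Case (2).
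\end{proof}

In particular, the probability that a fixed system of difference equations over $\Zz$ is solvable in $(\tilde\Qq,\sigma)$ can be a non-computable number.

\subsection{Further examples and questions}
Theorem \ref{thm:interpret} has no exceptional null set, so it decides the matter for each single automorphism.

\begin{cor}
Let $k$ be any field which is not algebraic over a finite field, and let $\sigma\in\aut(\tilde k/k)$. Then the $\Ls$-theory of $(\tilde k,\sigma)$ is decidable if and only if $\sigma^2=\id$.
\end{cor}

\begin{proof}
If $\sigma^2\neq\id$, then the order of $\sigma$ is infinite by the Artin--Schreier theorem, and Theorem \ref{thm:interpret} applies. Otherwise, $F$ is algebraically closed or real closed, and $(\tilde k,\sigma)$ is interpretable in $F$ without parameters.
\end{proof}

\begin{example}
We comment on two hypotheses of Theorem \ref{thm:interpret}.
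\begin{enumerate}
\item The field $\tilde\Ff_p$ with the Frobenius map satisfies (PER, INF) and is decidable, so (NA) is needed.
\item The maximal unramified extension of $\Qq_p$ with its Frobenius automorphism satisfies (PER, INF, NA), so it defines $\Zz$. Its completion is not periodic, and it is decidable by a theorem of B\'elair, Macintyre and Scanlon (\cite{BMS}).
\end{enumerate}
\end{example}

Whether a system of difference equations over $\Zz$ is solvable in some difference field of characteristic $0$ can be decided using ACFA. This changes if we ask for an algebraic solution.

\begin{cor}
No algorithm decides whether a finite system of polynomial difference equations over $\Zz$ has a solution in some number field with an automorphism.
\end{cor}

\begin{proof}
Each automorphism of a number field extends to $\tilde\Qq$, and each finite tuple from $\tilde\Qq$ lies in a finite Galois extension of $\Qq$. So the condition says that the system is solvable in $(\tilde\Qq,\sigma)$ for some $\sigma$, and we apply Theorem \ref{thm:main}(2).
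\end{proof}

Two cases are out of reach of the arguments above. The PAC property was used to produce $Q$-points of large period, and we do not know how to replace them for an arbitrary automorphism.

\begin{question}
Is $\Zz$ existentially definable in $(\tilde\Qq,\sigma)$ for every $\sigma\in G_\Qq$ of infinite order?
\end{question}

Over a finite base field every non-zero element is a root of unity, so Lemma \ref{lem:norm}(2) gives no information. Hrushovski's theorem describes a comeager set of automorphisms of $\tilde\Ff_p$, but such a set may have measure zero.

\begin{question}
Is the theory $\almost(\tilde\Ff_p,1)$ decidable?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMS} L. B\'elair, A. Macintyre, and T. Scanlon. Model theory of the Frobenius on the Witt vectors. \emph{Amer. J. Math.}, 129:665--721, 2007.

\bibitem{BK} \"O. Beyarslan and P. Kowalski. Model theory of Galois actions of torsion Abelian groups. \emph{J. Inst. Math. Jussieu}, 22, 2023. arXiv:2003.02329.

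\bibitem{CH99} Z. Chatzidakis and E. Hrushovski. Model theory of difference fields. \emph{Trans. Amer. Math. Soc.}, 351:2997--3071, 1999.

\bibitem{CH04} Z. Chatzidakis and E. Hrushovski. Perfect pseudo-algebraically closed fields are algebraically bounded. \emph{J. Algebra}, 271:627--637, 2004.

\bibitem{CJ} G. Cherlin and M. Jarden. Undecidability of some elementary theories over PAC fields. \emph{Ann. Pure Appl. Logic}, 30:137--163, 1986.

\bibitem{CL} J.-M. Couveignes and R. Lercier. Elliptic periods for finite fields. \emph{Finite Fields Appl.}, 15:1--22, 2009.

\bibitem{FJ} M. D. Fried and M. Jarden. \emph{Field Arithmetic}. Third edition, Springer, 2008.

\bibitem{HK18} D. M. Hoffmann and P. Kowalski. Existentially closed fields with finite group actions. \emph{J. Math. Log.}, 18, 2018. arXiv:1604.03581.

\bibitem{HK} D. M. Hoffmann and P. Kowalski. PAC structures as invariants of finite group actions. Preprint, arXiv, January 2023.

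\bibitem{Hr} E. Hrushovski. The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.

\bibitem{Ja72} M. Jarden. Elementary statements over large algebraic fields. \emph{Trans. Amer. Math. Soc.}, 164:67--91, 1972.

\bibitem{Ja75} M. Jarden. Roots of unity over large algebraic fields. \emph{Math. Ann.}, 213:109--127, 1975.

\bibitem{JK} M. Jarden and U. Kiehne. The elementary theory of algebraic fields of finite corank. \emph{Invent. Math.}, 30:275--294, 1975.

\bibitem{KM} N. M. Katz and B. Mazur. \emph{Arithmetic Moduli of Elliptic Curves}. Princeton University Press, 1985.

\bibitem{Mac} A. Macintyre. Generic automorphisms of fields. \emph{Ann. Pure Appl. Logic}, 88:165--180, 1997.

\bibitem{Mat} Yu. V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{PSW} G. Pogudin, T. Scanlon, and M. Wibmer. Solving difference equations in sequences: universality and undecidability. \emph{Forum Math. Sigma}, 8, 2020. arXiv:1909.03239.

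\bibitem{Si} J. H. Silverman. \emph{The Arithmetic of Elliptic Curves}. Second edition, Springer, 2009.

\bibitem{Sj} N. Sj\"ogren. The model theory of fields with a group action. Research Reports in Mathematics, Stockholm University, 2005.

\bibitem{Ve} J. V\'elu. Isog\'enies entre courbes elliptiques. \emph{C. R. Acad. Sci. Paris S\'er. A}, 273:238--241, 1971.

\bibitem{Zou} T. Zou. Pseudofinite difference fields and counting dimensions. \emph{J. Math. Log.}, 21, 2021. arXiv:1806.10026.

\bibitem{Zs} K. Zsigmondy. Zur Theorie der Potenzreste. \emph{Monatsh. Math. Phys.}, 3:265--284, 1892.

\end{thebibliography}

\end{document}
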